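\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{The error term for perfect tilings in vertex ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum degree that forces a perfect $H$-tiling in an $n$-vertex ordered graph is known up to an error of $o(n)$, by theorems of Balogh, Li and Treglown and of Freschi and Treglown. For unordered graphs, K\"uhn and Osthus showed that the corresponding error is bounded. We show that this fails for ordered graphs, and we determine the order of the error for every ordered graph $H$. Up to constants it is $\ex_H(n)/n$, where $\ex_H(n)$ is the largest Tur\'an number among finitely many explicit families of subgraphs of $H$. When $H$ has interval chromatic number $2$, we express the threshold up to an additive constant.
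\end{abstract}
\maketitle

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of one ordered graph in another must respect the orders. A \emph{perfect $H$-tiling} of $G$ is a family of disjoint copies of $H$ covering $V(G)$. For $n$ divisible by $|H|$, let $\delta_<(H,n)$ be the least integer such that every $n$-vertex ordered graph with at least this minimum degree has a perfect $H$-tiling.

For unordered graphs the threshold is understood very precisely. Hajnal and Szemer\'edi~\cite{HS} found it for cliques, and Koml\'os~\cite{Kom} treated almost perfect tilings. The general case was settled as follows.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For every unordered graph $H$ with an edge there is an explicit rational $\chi^*(H)$ such that the minimum degree threshold for a perfect $H$-tiling is $(1-1/\chi^*(H))n+O(1)$.
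\end{thm}

The ordered problem was introduced by Balogh, Li and Treglown~\cite{BLT}. To describe what is known, fix an ordered graph $H$ on $[h]$ with at least one edge. An \emph{interval $j$-colouring} of $H$ is a partition of $[h]$ into $j$ consecutive, possibly empty, independent intervals. The least such $j$ is the \emph{interval chromatic number} $r:=\chi_<(H)$.

\begin{define}[Bottle vectors]
A probability vector $x\in\mathbb R^j$ is \emph{feasible} if $hx$ is a convex combination of the class size vectors of interval $j$-colourings of $H$. A \emph{$\gamma$-bottle vector} is a probability vector of length $\lceil1/\gamma\rceil$ in which all entries, except possibly one, equal $\gamma$. Let $\beta_0$ be the largest $\gamma$ for which all $\gamma$-bottle vectors are feasible.
\end{define}

A probability vector with entries at most $\gamma$ is a convex combination of $\gamma$-bottle vectors padded with zeros. So every probability vector with entries at most $\beta_0$ is feasible. On each range $1/j\le\gamma\le1/(j-1)$ the definition is a rational linear program. Hence $\beta_0$ exists and is rational, and $1/h\le\beta_0<1/(r-1)$. Its reciprocal is the \emph{ordered critical chromatic number} of~\cite{FT}.

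\begin{define}[The parameter $\beta$]
Call $H$ \emph{locally obstructed} if there are distinct $i,j\in[r+1]$ with the following property: whenever the $i$th class of an interval $(r+1)$-colouring is a single vertex, that vertex has a neighbour in the $j$th class. (In~\cite{FT}, $H$ is then said to have a local barrier.) Put $\beta:=\min\{\beta_0,1/r\}$ if $H$ is locally obstructed, or if $r=2$ and neither $1$ nor $h$ is isolated. Otherwise put $\beta:=\beta_0$. Let $k:=\lceil1/\beta\rceil$, so that $k\ge r$.
\end{define}

In this notation the known results read as follows.

\begin{thm}[Balogh, Li and Treglown~\cite{BLT} for $r=2$; Freschi and Treglown~\cite{FT} for $r\ge3$]\label{thm:old}
We have $\delta_<(H,n)=(1-\beta+o(1))n$.
\end{thm}

For $r=2$, let $\alpha^*h$ be the smaller of the lengths of the longest independent initial interval and the longest independent final interval of $H$. Then $\beta=\alpha^*$ in cases (i) and (iv) of~\cite[Theorem~1.9]{BLT}, and $\beta=1/2$ in cases (ii) and (iii). Lang~\cite{Lang} has since placed asymptotic thresholds of this kind in a general framework.

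A full analogue of Theorem~\ref{thm:KO} would replace the $o(n)$ error in Theorem~\ref{thm:old} by a constant. We show that this is impossible in general, and we find the true order of the error for every $H$.

\subsection{Our results}
Our extremal examples are complete multipartite graphs with a sparse graph inserted into one class. The next two definitions specify what the sparse graph must avoid. A \emph{two-sided graph} is an ordered graph together with a partition into independent sets $L<R$. Copies of two-sided graphs must respect the sides.

\begin{define}[Layouts]
A \emph{layout} is a linearly ordered set of \emph{slots}, partitioned into $k$ classes. One class is \emph{special} and has one or two slots. Every other class has one slot. A \emph{placement} is a non-decreasing map $f$ from $[h]$ to the slots such that
\begin{itemize}
\item no edge of $H$ is sent inside a non-special class;
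\item if there are two special slots, no edge of $H$ is sent inside a single slot.
\end{itemize}
The \emph{trace} of $f$ is the subgraph of $H$ induced by the vertices sent to the special class. If there are two special slots, we regard it as two-sided.
\end{define}

\begin{define}[Barriers]\label{def:bar}
A \emph{barrier} is a layout with a set of \emph{breaking} placements, of one of three types.
\begin{itemize}
\item \emph{Space.} Take a $\beta$-bottle vector $x$, indexed by the classes, whose special entry is $\beta$. Take real weights $w_1,\dots,w_k$ with $\sum x_iw_i=0$ such that the special class does not have minimum weight. Then $f$ is breaking if $\sum_{u\in[h]}w(f(u))>0$, where a slot has the weight of its class.
\item \emph{Divisibility} (only if $\beta=1/r$). Take a non-constant map $\phi$ from the slots to an abelian group. Then $f$ is breaking if $\sum_{u\in[h]}\phi(f(u))\ne0$.
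\item \emph{Local} (only if $\beta=1/r$). Add one \emph{extra} slot to a non-special class, anywhere in the order. Then $f$ is breaking if it sends exactly one vertex to the extra slot.
\end{itemize}
\end{define}

For a barrier $\cB$, let $\cF(\cB)$ be the family of traces of its breaking placements. Only finitely many families arise in this way. Let $\ex(n,\cB)$ be the largest number of edges in an $\cF(\cB)$-free graph on at most $n$ vertices, or $0$ if there is no such graph. Here the host graph is ordered or two-sided according to the layout. Put
\[\ex_H(n):=\max_{\cB}\ex(n,\cB).\]

\begin{thm}\label{thm:main}
For every ordered graph $H$ with an edge there are $c,C>0$ such that, for all $n$ divisible by $h$,
\[
c\,\frac{\ex_H(n)}n-C\ \le\ \delta_<(H,n)-(1-\beta)n\ \le\ C\,\frac{\ex_H(n)}n+C .
\]
Moreover, $\ex_H(n)=O(n^{2-1/(2h)})$.
\end{thm}

Thus the error always has a power saving, and it is bounded exactly when $\ex_H(n)=O(n)$.

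In the setting of~\cite{BLT} we can be more precise. Let $r=2$. Let $F^+$ be the subgraph of $H$ induced by the interval from the first neighbour of $h$ to $h-1$. Let $F^-$ be the subgraph induced by the interval from $2$ to the last neighbour of $1$. If $h$ (respectively $1$) is isolated, let $F^+$ (respectively $F^-$) be a single vertex. Write $\ex_<(n,F)$ for the largest number of edges in an $F$-free ordered graph on at most $n$ vertices, and put
\[
\tau(n,F):=\max\big\{\min\{|J|,\ n-|J|+\delta(J)\}:\ J\text{ is ordered and $F$-free},\ 0<|J|<n\big\},
\]
with $\max\emptyset:=0$.

\begin{thm}\label{thm:two}
Let $\chi_<(H)=2$.
\begin{itemize}
\item[(i)] If $\beta\ne1/2$, then $\delta_<(H,n)=(1-\alpha^*)n+O(1)$.
\item[(ii)] If $\beta=1/2$, then $\delta_<(H,n)=\max\{n/2,\ \tau(n,F^-),\ \tau(n,F^+)\}+O(1)$. Consequently,
\[\delta_<(H,n)=\frac n2+\Theta\Big(\frac{\ex_<(n,F^-)+\ex_<(n,F^+)}n\Big)+O(1).\]
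\end{itemize}
\end{thm}

For example, order $K_{3,3}$ so that its parts are intervals. Then $F^\pm$ are $K_{3,2}$ and $K_{2,3}$, whose Tur\'an numbers are $\Theta(n^{3/2})$. So $\delta_<(K_{3,3},n)=n/2+\Theta(\sqrt n)$. Tur\'an numbers cannot be avoided in these statements, because every one of them occurs.

\begin{cor}\label{cor:all}
For every $F$ with $\chi_<(F)=2$ there is an $H$ with $\chi_<(H)=2$ such that $\delta_<(H,n)=n/2+\Theta(\ex_<(n,F)/n)+O(1)$.
\end{cor}

The closest precedent is due to Gao, Han and Zhao~\cite{GHZ}. They found Tur\'an-type error terms in codegree thresholds for tiling hypergraphs, also by inserting a sparse structure into a known extremal example. The families $\cF(\cB)$ are analogous to the decomposition family of Simonovits~\cite{Sim}.

\subsection{Notation}
We write $X<Y$ if every element of $X$ precedes every element of $Y$. The sets $X,Y$ are \emph{separated} if $X<Y$ or $Y<X$. A vertex counts as its own non-neighbour. Cliques are usually counted as tuples. The notation $\alpha\ll\alpha'$ means that $\alpha$ is sufficiently small in terms of $\alpha'$ and $H$.

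We often use the following way of modifying an interval $r$-colouring.
\begin{equation}\label{eq:move}
\parbox{0.85\textwidth}{Insert an empty class at any position. Then move into it the nearest vertex of a neighbouring class. The result is an interval $(r+1)$-colouring.}
\end{equation}

\subsection{Organisation of the paper}
Section~\ref{sec:ext} contains the extremal examples. Section~\ref{sec:frames} sets up conventions and outlines the upper bound. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:reg} and~\ref{sec:col}. Section~\ref{sec:two} treats interval chromatic number $2$, and Section~\ref{sec:end} has concluding remarks.

\section{Extremal examples}\label{sec:ext}

\subsection{Preliminary bounds}
We first recall why $\delta_<(H,n)\ge(1-\beta)n-O(1)$. These examples are from~\cite{BLT,FT}.

Let $m:=\lfloor\beta_0n\rfloor+1$. Some $(m/n)$-bottle vector $x$ is infeasible. The complete multipartite ordered graph whose parts are intervals of sizes $nx$ then has minimum degree $n-m$ and no perfect tiling.

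If $H$ is locally obstructed, take a balanced complete $r$-partite graph with interval parts. Insert a vertex at position $i$, joined to all parts except the one at position $j$. This vertex lies in no copy of $H$.

If $r=2$ and neither $1$ nor $h$ is isolated, then every split of $[h]$ into two non-empty intervals is crossed by an edge. Take two disjoint cliques on consecutive intervals, of sizes $n/2+O(1)$ not divisible by $h$.

\begin{prop}\label{prop:sub}
We have $\ex_H(n)=O(n^{2-1/(2h)})$.
\end{prop}
\begin{proof}
By the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, a graph with more edges contains $K_{2h,2h}$, and hence a $K_{h,h}$ with separated parts. A single special slot can be split into two consecutive slots with the same weight or value. So it suffices to show that every barrier with two special slots has a breaking placement.

For a space barrier, modify $x$ by moving a little mass from a class of minimum weight to the special class, and share the special mass equally between its two slots. The new vector has entries at most $\beta$, so it is feasible. It has positive weight, and therefore so does some placement.

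For a divisibility barrier, two consecutive slots have different values. By~\eqref{eq:move} there are two placements which differ by moving one vertex between these slots. One of them is breaking.

For a local barrier, ignore the slot that shares a class with the extra slot and apply~\eqref{eq:move}.
\end{proof}

\subsection{From average degree to minimum degree}
The sparse graph in our examples needs a prescribed order and large minimum degree. Disjoint unions of $\cF$-free ordered graphs need not be $\cF$-free, so this takes some care.

\begin{lemma}\label{lem:mindeg}
Let $\cF$ be a finite family of ordered graphs, or of two-sided graphs. There is $c>0$ with the following property. Suppose that some $\cF$-free graph has at most $n$ vertices and at least $dn$ edges, where $d\ge1/c$. Then for every $N\ge n/h$ there is an $\cF$-free graph of the same kind with exactly $N$ vertices and minimum degree at least $cd$.
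\end{lemma}
\begin{proof}
For ordered graphs, let $F_1+F_2$ be the disjoint union with $F_1$ first. For two-sided graphs, let $F_1\oplus F_2$ be the disjoint union with $F_1$ first on both sides. Let $F_1\ominus F_2$ have $F_1$ first on the left side and last on the right side. Call a family \emph{good} if, for one of these operations, no member is a sum of two graphs that each have a vertex. Sums of free graphs under that operation are then free.

We first make the family good. At each step we keep a constant proportion of the edges of the given free graph $J$. Freeness for the new family will imply freeness for the old one.

Suppose that the family is two-sided and contains both $F_1\oplus F_2$ and $F_3\ominus F_4$. As $d$ is large, we can cut each side of $J$ into three intervals, each meeting at most $2/5$ of the edges. This gives a $3\times3$ array of blocks. Any two blocks that both contain all of $F_1,\dots,F_4$ share a row or a column. So all such blocks lie in one row or one column. Hence some block has at least $1/15$ of the edges and omits some $F_i$. Pass to this block, and replace the relevant member of the family by $F_i$.

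Suppose that the family is ordered and contains $F_1+F_2$. Cut $J$ into three intervals, each spanning at most $2/5$ of the edges. At most one interval contains both $F_1$ and $F_2$. So $3/25$ of the edges lie either inside an interval omitting some $F_i$, or between two intervals. In the first case, pass to this interval and replace $F_1+F_2$ by $F_i$. In the second case, pass to the two-sided graph between the intervals, and to the family of all two-sided graphs whose underlying ordered graph is in the current family.

After boundedly many steps the family is good. Take a random set of at most $N/10$ vertices, and then delete vertices of low degree. This gives a free graph $J$ with $m\le N/10$ vertices and minimum degree $d'=\Omega(d)$.

Put each vertex of $J$ into a set $S$ with probability $1/2$. For each vertex with fewer than $d'/4$ neighbours in $S$, add $\lceil d'/4\rceil$ of its neighbours to $S$. By Chernoff's bound the expected final size is at most $m/2+md'e^{-d'/16}\le3m/4$. Every superset of $S$ induces minimum degree at least $d'/4$. So $J$ has such induced subgraphs of every order in $[3m/4,m]$. Finally, $N$ is a sum of $\lceil N/m\rceil$ integers in this range, and we take the corresponding sum of graphs.
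\end{proof}

\subsection{Space, divisibility and local barriers}
We now prove the lower bound in Theorem~\ref{thm:main}. Fix one barrier $\cB$ for each of the finitely many families, and let $d:=\ex(n,\cB)/n=o(n)$. We may assume that $d$ and $n$ are large. Put $u:=\lfloor c'd\rfloor$ for a small constant $c'>0$.

Replace the slots by intervals, and join different classes completely. Leave the non-special classes independent. On the special class put an $\cF(\cB)$-free graph from Lemma~\ref{lem:mindeg}. Below, each non-special class has at most $\beta n-u$ vertices, and the special class has between $\beta n$ and $\beta n+O(u)$ vertices. For small $c'$ the resulting graph therefore has minimum degree at least $(1-\beta)n+u$. Every copy of $H$ in it gives a placement that is not breaking.

\emph{Space barriers.} Give each non-special class $l$ size $\lfloor x_ln\rfloor-u$, and remove a further $C'u$ vertices from a class of minimum weight. All other vertices go to the special class. If $C'$ is a large constant, the total weight is positive. Every copy of $H$ has weight at most $0$, so there is no perfect tiling.

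\emph{Divisibility barriers.} Give each non-special class $\lfloor n/r\rfloor-u-1$ vertices. If the sum of $\phi$ over all vertices is zero, move one vertex into a non-special slot from a slot with a different value. Now the total is non-zero, while $\phi$ sums to zero on every copy of $H$.

\emph{Local barriers.} Give each non-special class $\lfloor n/r\rfloor-u$ vertices, with exactly one vertex in the extra slot. That vertex lies in no copy of $H$. \qed

\section{Sequences and frames}\label{sec:frames}

The upper bound is proved by contradiction, using a sequence of ordered graphs $G=G_n$ on $[n]$ with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. A set is \emph{linear} if it has size $\Omega(n)$, and \emph{unbounded} if its size tends to infinity. We may assume that any given set is linear or of size $o(n)$, and that it is bounded or unbounded.

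Call $G$ \emph{admissible} if
\[
\delta(G)\ge(1-\beta)n+t,\qquad\text{where } t\to\infty,\quad t=o(n),\quad \ex_H(n)=o(tn).
\]
Deleting a bounded set preserves admissibility. Every vertex has at most $\beta n-t$ non-neighbours. So any $k-1$ vertices have at least $\beta'n$ common neighbours, where $\beta':=1-(k-1)\beta>0$. In particular, for $j\le s\le k$ every $j$-clique extends to $\Omega(n^{s-j})$ cliques of order $s$.

A \emph{bottle} consists of $k$ pairwise separated and completely joined sets, of which $k-1$ have size $a:=\beta b$ and one has size $a':=\beta'b$. Since $\beta\le\beta_0$ is rational, we can fix a multiple $b$ of $h$ such that $a,a'$ are integers and every bottle has a perfect $H$-tiling. An \emph{$s$-frame} consists of $s$ pairwise separated and completely joined sets of size $b$, called its \emph{parts}.

\begin{lemma}\label{lem:tools}
\mbox{}
\begin{itemize}
\item[(i)] \textup{(Erd\H os~\cite{Erd})} A family of $\Omega(n^s)$ $s$-tuples from $[n]$ contains a product of $s$ disjoint sets of any prescribed constant size.
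\item[(ii)] \textup{(\cite[Lemma~6.2]{BLT})} Disjoint sets $X_1,\dots,X_s\subseteq[n]$ have pairwise separated subsets of sizes at least $\lfloor|X_i|/s\rfloor$.
\item[(iii)] For all $c>0$ and $m$ there are $c'>0$ and $m'$ such that, among any $m'$ events of probability at least $c$, some $m$ have an intersection of probability at least $c'$.
\end{itemize}
\end{lemma}

Part (iii) follows by applying Jensen's inequality to the number of events that occur. By (i) and (ii), any $\Omega(n^s)$ cliques of order $s$ yield an $s$-frame. Its parts can be chosen monochromatic under any colouring with $O(1)$ colours, and separated from any given vertex. We use this without further comment.

The proof has the following outline. As in~\cite{KO}, we first split off the almost independent sets of size about $\beta n$. If one of them is too large, it contains many edges, and the space barriers show how to use these edges to restore balance. Next we divide $G$ into boundedly many pieces and adjust their sizes modulo a constant. This uses the lattice viewpoint of Keevash and Mycroft~\cite{KM} and Han~\cite{Han}, and it is where the other two barriers enter. Everything else is tiled by bottles.

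Exceptional vertices need extra care, since one at a time they may be hard to cover. We therefore cover them in groups linked into chains. This is in the spirit of the chains of blow-ups of Lang and Sanhueza-Matamala~\cite{LS}.

\section{A general framework and the proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that the upper bound fails. By Proposition~\ref{prop:sub} there is then an admissible sequence $G$ with $h\mid n$ and no perfect $H$-tiling. Our first tool is proved in Section~\ref{sec:col}.

\begin{lemma}[Colouring lemma]\label{lem:col}
Let $G$ be admissible. Let $\phi$ map $V(G)$ to a fixed finite subset of an abelian group, and suppose that $\phi$ sums to zero on every copy of $H$. Then $\phi$ is constant for large $n$.
\end{lemma}

Taking $\phi$ to be the indicator function of a vertex shows that every vertex of an admissible graph lies in a copy of $H$.

\subsection{The partition}
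Choose $q\ge0$ maximal such that, along a subsequence, there are disjoint sets $A_1^0,\dots,A_q^0$ of size $(\beta+o(1))n$, each spanning $o(n^2)$ edges. By the degree condition, almost all pairs with exactly one end in $A_i^0$ are edges.

Let $\eps>0$ be a small constant depending only on $H$. Let $A_i$ be the set of vertices with at most $\eps n$ neighbours in $A_i^0$. These sets are disjoint, and $|A_i\triangle A^0_i|=o(n)$. Let $D$ be the set of remaining vertices, and put $\ell:=k-q$. If $\ell=0$, then $\beta=1/k$ and $|D|=o(n)$. Otherwise $|D|=((\ell-1)\beta+\beta'+o(1))n$. We have the following.
\begin{itemize}
\item[(P1)] Each vertex of $A_i$ has at most $2\eps n$ neighbours in $A_i$, and at most $2\eps n$ non-neighbours outside $A_i$.
\item[(P2)] Each vertex of $D$ has at least $\eps n/2$ neighbours in each $A_i$. The set $D^*$ of vertices of $D$ with more than $2\eps n$ non-neighbours outside $D$ has size $o(n)$.
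\item[(P3)] For some constant $\eta\in(0,\beta)$, every subset of $D$ with at least $(\beta-\eta)n$ vertices spans at least $\eta n^2$ edges.
\end{itemize}
Here (P3) follows from the maximality of $q$.

Choose $0<\mu\ll1/K\ll\eta,\eps$, and divide $[n]$ into $K$ nearly equal \emph{basic intervals}. A \emph{$D$-tile} consists of $\ell$ completely joined subsets of $D$ lying in distinct basic intervals, one of size $a'$ and the others of size $a$. The next lemma is proved in Section~\ref{sec:reg}.

\begin{lemma}[Tiling lemma]\label{lem:D}
Let $\ell\ge1$. Then $D$ can be partitioned into a set $V_0\supseteq D^*$ with $|V_0|\le\mu n$, and $O(1)$ linear \emph{cells}, each inside a basic interval, so that the following holds for some constant $M_0$. Suppose we delete at most $2\sqrt\mu|Z|$ vertices from each cell $Z$, leaving a multiple of $M_0$ vertices in it. Then the remaining vertices of the cells can be partitioned into $D$-tiles.
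\end{lemma}

If $\ell=0$, put $V_0:=D$ and $M_0:=1$. In either case, the intersections of the sets $A_i$ with the basic intervals are also called cells.

\subsection{Balancing}
For $i\in[q]$, define the \emph{excess} $\exc_i(S):=|S\cap A_i|-\beta|S|$.

\begin{lemma}\label{lem:bal}
There is $C_0=C_0(H)$ such that the following holds for all bounded sets $U'\subseteq U$. There is an $H$-tiling $\mathcal S$ on $o(n)$ vertices, avoiding $U\cup V_0$, such that $V':=V(G)\setminus(U'\cup V(\mathcal S))$ satisfies $\exc_i(V')\le C_0$ for all $i\in[q]$. If $\ell\ge1$, then also $\exc_i(V')\ge-C_0$ for all $i\in[q]$.
\end{lemma}
\begin{proof}
Put $A_j:=D\setminus V_0$ for $q<j\le k$. Choosing the vertices in $D$ greedily, we see that $A_1\times\dots\times A_k$ contains at least $c_0n^k$ cliques, where $c_0=c_0(H)>0$. Let $x:=(\beta,\dots,\beta,\beta')$, and let $\mathbf e_j$ denote the $j$th unit vector.

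For a placement $f$, let $p(f)\in\mathbb Z^k$ count the vertices sent to each class. Consider all layouts, all sets $P$ of placements, and all $i\ne j$ such that
\begin{equation}\label{eq:cone}
\mathbf e_i-\mathbf e_j\in\operatorname{cone}\{p(f):f\in P\}+\mathbb Rx .
\end{equation}
In each of these finitely many cases, fix a list of members of $P$ whose vectors sum to an element of $m(\mathbf e_i-\mathbf e_j)+\mathbb Rx$. We can use the same positive integer $m=m(H)$ throughout. Let $N=N(H)$ bound the lengths of the lists.

Call $i\in[q]$ \emph{large} if $d_i:=|A_i|-\beta n+t\ge t/2$. Note that $\delta(G[A_i])\ge d_i$ and $d_i=o(n)$. Fix a large $i$, and divide $[n]$ into $K_0$ nearly equal intervals, where $K_0=K_0(H)$ is large. There are two of these intervals $I,I'$, possibly equal, with at least $\beta d_in/(3K_0^2)$ edges of $G[A_i]$ between them. Let $J_i$ be the graph of these edges on $A_i\cap(I\cup I')$.

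By averaging, there are distinct intervals $I_j$ ($j\ne i$), different from $I$ and $I'$, such that $\prod_{j\ne i}(A_j\cap I_j)$ contains $c_1n^{k-1}$ cliques, where $c_1=c_1(H)>0$. All these intervals together define a layout with special class $i$. We may assume that $\eps\ll c_1$. Then, by (P1), every copy in $J_i$ of the trace of a placement $f$ extends to a copy of $H$ following $f$. The new vertices can be chosen to avoid any $o(n)$ given vertices.

Let $P$ be the set of placements whose trace has at least $4hNd_i$ disjoint copies in $J_i$. Deleting $O_H(d_i)$ vertices from $J_i$ destroys the traces of all other placements. By (P1) this deletes only $O_H(\eps d_in)$ edges. So $\Omega(tn)>\ex_H(n)$ edges remain. Hence every space barrier on this layout has a breaking placement in $P$.

It follows that~\eqref{eq:cone} holds for every $j\ne i$. Indeed, otherwise Farkas' lemma gives $w$ with $w\cdot x=0$, $w_i>w_j$, and $w\cdot p(f)\le0$ for all $f\in P$. This is a space barrier with no breaking placement in $P$.

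An \emph{$(i,j)$-gadget} is a set of disjoint copies of $H$ following the list fixed for $P,i,j$. Removing it lowers the $i$th excess by $m$. It raises the $j$th excess by $m$ if $j\le q$, and changes no other excess. We can find up to $d_i$ gadgets of any prescribed types for all large $i$ simultaneously, all disjoint and avoiding $U\cup V_0$. To do so, first choose all the traces greedily, and only then extend them.

After removing $U'$, each large $i$ has excess at most $d_i$, and every other $i$ has negative excess. If $\ell=0$, the excesses have sum at most $0$. So while some $i$ has excess greater than $m$, some $j$ has negative excess, and we remove an $(i,j)$-gadget. This process ends with all excesses at most $m$.

If $\ell\ge1$, remove $(i,k)$-gadgets until all excesses are at most $m$. It remains to raise negative excesses, which we do with $o(n)$ bottles. If $a'<a$, take a bottle with parts in $A_1,\dots,A_k$ whose small part lies in $A_i$. If $a'=a$, then any $\ell-1$ vertices have at least $(\beta-o(1))n$ common neighbours in $D$. By (P3), $D\setminus V_0$ then contains $\Omega(n^{\ell+1})$ cliques of order $\ell+1$. So we can take a bottle with $\ell+1$ parts in $D\setminus V_0$ and one part in each $A_j$ with $j\in[q]\setminus\{i\}$. In both cases, removing the bottle raises the $i$th excess by between $1$ and $a$, and changes no other excess.
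\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We construct a perfect $H$-tiling of $G$, which gives the desired contradiction.

\smallskip\noindent\textbf{Step 1: chains.}
Let $s:=k-1$ if $\ell\ge1$, and $s:=k$ if $\ell=0$. For $v\in V_0$, let $\cK_v$ be the set of cliques $(v_1,\dots,v_s)$ in $N(v)$ with $v_i\in A_i$ for $i\le q$ and $v_i\in D$ for $i>q$. By (P2) and greedy choice in $D$, we have $|\cK_v|\ge c_2n^s$, where $c_2=c_2(H)>0$.

We give each $v\in V_0$ in turn a \emph{profile}. This is a tuple $(Z_1,\dots,Z_s)$ of linear cells such that $\cK_v$ has density at least $c_2/2$ in $\prod Z_i$, and such that $v,Z_1,\dots,Z_s$ lie in distinct basic intervals. We do not use a cell $Z$ again once it has appeared in $\sqrt\mu|Z|/a$ profiles. Such cells contain at most $ka\sqrt\mu n$ vertices in total. Fewer than half of the members of $\cK_v$ meet such a cell, a non-linear cell or $V_0$, or violate the interval condition. So a profile exists by averaging.

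Consider the vertices of $V_0$ with a given profile and in a given basic interval. Regard the sets $\cK_v\cap\prod Z_i$ as events. By Lemma~\ref{lem:tools}(iii), all but $O(1)$ of these vertices can be partitioned into \emph{groups} of size $a+h$, where the events of each group intersect in density at least $c_3(H)>0$.

Join two groups if all their events intersect in density at least $c_4$. By Lemma~\ref{lem:tools}(iii) again, for a suitable $c_4=c_4(H)>0$ this graph has bounded independence number. In a partition of it into as few paths as possible, choosing one end of each path gives an independent set. So there are $O(1)$ paths. A \emph{chain} is the union of the groups on one path.

Let $\cZ$ be the family of all unbounded cells and chains. The set $W$ of vertices not covered by $\cZ$ is bounded. The \emph{index} of a set is the vector in $\mathbb Z^{\cZ}$ of its intersection sizes with the members of $\cZ$.

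\smallskip\noindent\textbf{Step 2: adjusting sizes.}
Let $P$ be the set of vectors that are the index of unboundedly many disjoint copies of $H$ in $G-W$. Some bounded set $W'\supseteq W$ meets all other copies. Map each vertex of $G-W'$ to its index in $\mathbb Z^{\cZ}/\langle P\rangle$. By Lemma~\ref{lem:col} this map is constant. So the lattice $\langle P\rangle$ contains all differences of unit vectors. As $P\neq\emptyset$, it contains all integer vectors whose coordinate sum is divisible by $h$.

Let $M:=aa'bM_0$. Call a vector in $(M\mathbb Z)^{\cZ}$ a \emph{target} if its excesses are all zero (for $\ell\ge1$) or all non-positive (for $\ell=0$). Every integer vector $z$ whose excesses obey the bounds of Lemma~\ref{lem:bal} is within bounded distance of a target $y$. Indeed, for $\ell\ge1$ we round the coordinates and then correct one coordinate in each of $A_1,\dots,A_q,D$. For $\ell=0$, if $\cZ$ contains a chain, we round and then increase the coordinate of that chain. If $\cZ$ contains no chain, the excesses sum to zero and so are bounded, and we proceed as for $\ell\ge1$. Hence there is a constant $C_1$ such that, whenever the coordinate sum of $z$ is also divisible by $h$,
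\begin{equation}\label{eq:lat}
z-y=\sum_{p\in P}\lambda_pp\qquad\text{with integers }|\lambda_p|\le C_1.
\end{equation}

Cover $W$ by disjoint copies of $H$, one vertex at a time, using Lemma~\ref{lem:col} in $G$ minus a bounded set. Then reserve $2C_1$ further disjoint copies of each index $p\in P$. We choose all these copies so that no group meets two of them. Let $U$ be their union. Let $U'$ consist of the copies covering $W$ and $C_1$ of the reserved copies of each index.

Apply Lemma~\ref{lem:bal}, let $z$ be the index of $V'$, and take $y$ and $\lambda_p$ as in~\eqref{eq:lat}. Put into our tiling the copies covering $W$, the tiling $\mathcal S$, and $C_1+\lambda_p$ reserved copies of each index $p$. The uncovered set now has index $y$. We have used $o(n)$ vertices, and every group still has at least $a$ vertices.

\smallskip\noindent\textbf{Step 3: covering the chains.}
Following its path, cut what remains of each chain into pieces of size $a'$. Each piece lies in one group or in two consecutive groups. We extend each piece to a bottle by adding $a$ vertices from each of $k-1$ cells of its profile. This can be done greedily by Lemma~\ref{lem:tools}(i), since $\mu\ll c_4$ and each linear cell $Z$ loses at most $2\sqrt\mu|Z|$ vertices in total.

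If $\ell\ge1$, these bottles have excess zero. If $\ell=0$, the profile has $k$ cells and we may choose which one to omit. We omit the cell in $A_i$ for exactly $-\exc_i(y)/a$ pieces; these integers add up to the number of pieces. In both cases all excesses are now zero. By the choice of $M$, the cells in each $A_i$ have sizes divisible by $a$, and the cells in $D$ have sizes divisible by $M_0$.

\smallskip\noindent\textbf{Step 4: completing the tiling.}
Partition the rest of $D$ into $D$-tiles using Lemma~\ref{lem:D}. Cut the cells in each $A_i$ into blocks of size $a$. Since the excesses vanish, each $A_i$ has the same number $N_0\ge n/(2b)$ of blocks. If $\ell\ge1$, this is also the number of $D$-tiles.

Start from the $D$-tiles, or from the blocks of $A_1$ if $\ell=0$, and attach the blocks of the remaining sets $A_i$ one set at a time. A block is compatible with a partial bottle if they are completely joined and share no basic interval. By (P1) and (P2), each object is incompatible with at most $2b\eps n+k(n/K+1)<N_0/2$ objects on the other side. So Hall's theorem gives a perfect matching at each stage. The result is a partition of the uncovered vertices into bottles, which completes the tiling. \qed

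\section{The regularity lemma and the proof of Lemma~\ref{lem:D}}\label{sec:reg}

We use the degree form of Szemer\'edi's regularity lemma, with clusters refining a given bounded partition, together with the slicing and key lemmas; see~\cite{KS}. We also use the following case of the blow-up lemma.

\begin{lemma}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{lem:blow}
For all $\ell,\Delta$ and $d>0$ there is $\eps'>0$ such that the following holds. Suppose that $Z_1,\dots,Z_\ell$ are pairwise $\eps'$-regular, and that each vertex of $Z_i$ has at least $d|Z_j|$ neighbours in $Z_j$ for all $j\ne i$. Then this structure contains every subgraph of maximum degree at most $\Delta$ of the complete $\ell$-partite graph with these parts.
\end{lemma}

The next lemma is a weighted stability form of the theorem of Koml\'os~\cite{Kom}. Duality was used for this purpose by Hladk\'y, Hu and Piguet~\cite{HHP}. We prove the version that we need.

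\begin{lemma}\label{lem:LP}
For all $0<\eta\le\gamma<1$ there is $\xi>0$ such that the following holds. Let $x$ be a probability measure on the vertices of a graph $R$. Suppose that the non-neighbours of each vertex have measure at most $\gamma+\xi$, and that each independent set has measure at most $\gamma-\eta$. Then $x$ is a convex combination of $\gamma$-bottle vectors supported on cliques of $R$.
\end{lemma}
\begin{proof}
Let $\ell:=\lceil1/\gamma\rceil$, $m_1=\dots=m_{\ell-1}:=\gamma$ and $m_\ell:=1-(\ell-1)\gamma$. Take $\xi\ll\rho\ll\eta,m_\ell,1/\ell$, and put $\gamma_1:=\gamma+\xi$. By the separation theorem it suffices, given $y:V(R)\to\mathbb R$, to find a clique $v_1,\dots,v_\ell$ with $\sum m_iy(v_i)\le\sum_vx(v)y(v)$.

For $s\in[0,1)$, let $Y(s)$ be the least $z$ with $x(\{y\le z\})>s$. Then $Y$ is non-decreasing and $\int_0^1Y=\sum_vx(v)y(v)$. Say that $v$ can be given \emph{level} $s$ if $y(v)\le Y(s)$. Greedily we find a clique $Q_0$ whose $i$th vertex has level $(i-1)\gamma_1$.

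For $j\in[\ell-1]$, we build a clique $Q_j$ in the same way, with one change. After $j-1$ steps, the common neighbours with $y\le Y(j\gamma-\eta/2)$ have measure greater than $\gamma-\eta$. So they span an edge. We take its ends as the $j$th and $(j+1)$st vertices, both at level $j\gamma-\eta/2$.

Choose each $Q_j$ with $j\ge1$ with probability $\rho$, and choose $Q_0$ otherwise. Then choose the $i$th vertex with probability $m_i$, and let $u$ be its level. Consider $(j-1)\gamma_1<s\le j\gamma_1$ with $j\in[\ell-1]$. Every clique other than $Q_j$ has mass $j\gamma$ at levels below $s$. Therefore
\[
\mathbb P(u<s)\ge\begin{cases}j\gamma-\rho\gamma&\text{if }s\le j\gamma-\eta/2,\\ j\gamma+\rho m_\ell&\text{otherwise.}\end{cases}
\]
In both cases $\mathbb P(u<s)\ge s$. For $s>(\ell-1)\gamma_1$ the probability is $1$. So $u$ is stochastically dominated by the uniform distribution, and $\mathbb EY(u)\le\int_0^1Y$. One of the cliques is therefore as required.
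\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
If $\ell=1$, take as cells the linear intersections of $D\setminus D^*$ with the basic intervals, and put $M_0:=a'$. So let $\ell\ge2$, and put $\gamma:=\beta/(1-q\beta)$. The $\gamma$-bottle vectors are proportional to the permutations of $(a,\dots,a,a')$. Let $\xi$ be given by Lemma~\ref{lem:LP} for $\gamma$ and $\eta/2$. We may assume that
\[\eps_1\ll\eps_2\ll\mu\ll\theta\ll d:=1/K\ll\xi\ll\eta.\]

Apply the regularity lemma to $G[D\setminus D^*]$ with parameters $\eps_1,d$, so that each cluster lies in a basic interval. In the reduced graph $R$, delete all edges inside basic intervals. Give $R$ the uniform measure. The non-neighbours of any cluster have measure at most $\gamma+\xi/2$. An independent set of $R$ spans $O(dn^2)$ edges of $G$, so by (P3) it has measure at most $\gamma-3\eta/4$.

By Lemma~\ref{lem:LP} and Carath\'eodory's theorem, the measure is a convex combination of at most $|R|$ bottle vectors on cliques. Discard the terms with coefficient below $\mu^2/|R|$, and split the clusters according to the other terms. Each term gives a \emph{team} of $\ell$ cells. By the slicing lemma, cells from adjacent clusters form regular pairs.

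Delete the few vertices with low degree to a cell of their own team, and trim each team to the exact ratio $a:\dots:a:a'$. Cells from adjacent clusters are now $\eps_2$-regular with density at least $d/2$. Every vertex is adjacent to at least a $d/2$ proportion of each other cell of its team. Let $V_0$ consist of all vertices of $D$ outside the cells, so that $|V_0|\le\mu n$. Let $R'$ be the graph on the cells in which adjacency is inherited from $R$.

Consider the integer matrix whose columns are the permutations of $(a,\dots,a,a')$ supported on cliques of $R'$. Let $M_0$ be a common multiple of its non-zero subdeterminants.

Suppose that each cell $Z$ is reduced to a subset $Z'$ as in the lemma. Choose integers $n_Z=(1-\theta)|Z|+O(1)$ that are divisible by $M_0$ and are in the ratio $a:\dots:a:a'$ on each team. Then $|Z'|-n_Z=(\theta\pm3\sqrt\mu)|Z|$. After normalisation, these numbers satisfy the hypotheses of Lemma~\ref{lem:LP} on $R'$. So they form a non-negative combination of linearly independent columns of our matrix. They are divisible by $M_0$, so the coefficients are integers by Cramer's rule.

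Remove the corresponding $D$-tiles greedily, using the key lemma. This uses at most a $2\theta$ proportion of each cell and leaves exactly $n_Z$ vertices in $Z$. Since $\theta\ll d$, Lemma~\ref{lem:blow} partitions what remains of each team into $D$-tiles.
\end{proof}

\section{Proof of the colouring lemma}\label{sec:col}

Suppose that $\phi$ is non-constant along a subsequence. We call its values \emph{colours}, and we call a colour \emph{popular} if its class is linear. In this section all frames have monochromatic parts. Comparing two copies of $H$ that differ in one vertex gives the following facts. The first two use~\eqref{eq:move}.
\begin{itemize}
\item[(F1)] All parts of an $(r+1)$-frame have the same colour.
\item[(F2)] Suppose that a vertex $v$ is completely joined to, and separated from, every part of an $r$-frame. Then $v$ has the colour of each part that is next to it in the order.
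\item[(F3)] Suppose that $r$ sets of size at least $h$ are pairwise separated and completely joined. Then each of them is monochromatic.
\end{itemize}
In each case below we first show that there is only one popular colour $g$. There is then an $r$-frame of colour $g$, so $hg=0$. Hence a vertex has colour $g$ whenever it lies in a copy of $H$ whose other vertices have colour $g$. We then show that all vertices have colour $g$, which is a contradiction.

\subsection{The case $\beta\ne1/r$}
We claim that every $k$-frame is monochromatic. For $\beta<1/r$ this follows from (F1).

Suppose that $\beta>1/r$, so that $k=r$. All probability vectors near $(1/r,\dots,1/r)$ are feasible. So for each $i\in[r-1]$ there are interval $r$-colourings with cut points $(c_j)$ and $(c'_j)$ such that $c_i<c_i'$. Here $c_j$ is the last vertex of the $j$th class, and $c_0=c'_0=0$. We have $c'_{i-1}<c_i$ and $c'_i<c_{i+1}$, since otherwise $r-1$ intervals would suffice. Hence
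\[(c'_1,\dots,c'_{i-1},z,c_{i+1},\dots,c_r)\]
defines an interval colouring both for $z=c_i$ and for $z=c_i+1$. So the $i$th and $(i+1)$st parts of any $r$-frame have the same colour. This proves the claim.

Every edge lies in $\Omega(n^{k-2})$ cliques of order $k$. So only $o(n^2)$ edges join different colours, and each popular colour has at least $(1-\beta-o(1))n$ vertices. If $\beta<1/2$, the popular colour is therefore unique. Otherwise $r=2$ and $\beta>1/2$, so without loss of generality vertex $1$ of $H$ is isolated. Each popular colour class contains a copy of $H$ avoiding the first vertex of $G$, and we may exchange the first vertex of this copy for the first vertex of $G$. So again the popular colour $g$ is unique.

Let $v$ be any vertex. If $\beta<1/r$, then $N(v)$ contains an $r$-frame of colour $g$, and (F2) applies. If $\beta>1/r$, there is an $r$-frame of colour $g$, separated from $v$, with all but at most one part in $N(v)$. As $H$ is not locally obstructed, this frame contains $h-1$ vertices forming a copy of $H$ with $v$. In both cases $\phi(v)=g$.

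\subsection{The non-partite case}
From now on $\beta=1/r$. Call $G$ \emph{partite} if $V(G)$ has a partition into sets $V_1,\dots,V_r$ of size $(1/r+o(1))n$ such that all but $o(n^2)$ crossing pairs are edges. Suppose first that no subsequence is partite.

Then every neighbourhood contains $\Omega(n^r)$ cliques of order $r$, uniformly in the vertex. Indeed, suppose that $N(v)$ contains only $o(n^r)$. Greedy counting forces $|N(v)|=(1-1/r+o(1))n$. Also $G[N(v)]$ has minimum degree at least $(1-2/r)n$. By the removal lemma and the Erd\H os--Simonovits stability theorem (see~\cite{KS}), $N(v)$ splits into $r-1$ sets of size $(1/r+o(1))n$, each spanning $o(n^2)$ edges. Each of these is almost completely joined to its complement, so $G$ is partite.

By (F2), it now suffices to show that the popular colour is unique.

\smallskip\noindent\textbf{Case 1: $r\ge3$.}
Suppose that some set $A$ of $(1/r+o(1))n$ vertices spans $o(n^2)$ edges. Let $Y\subseteq V(G)\setminus A$ and $Y'\subseteq A$ be linear monochromatic sets. There are $\Omega(n^{r+1})$ cliques of order $r+1$ meeting $Y$, and almost all of them have at most one vertex in $A$. So $\Omega(n^r)$ cliques of order $r$ meet $Y$ and avoid $A$. Almost all of these are completely joined to almost all of $Y'$. By (F1), $Y$ and $Y'$ have the same colour, and uniqueness follows.

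If there is no such $A$, then every set of at least $n/r$ vertices spans $\Omega(n^2)$ edges. Any $r-1$ vertices have at least $n/r$ common neighbours. So every edge lies in $\Omega(n^{r-1})$ cliques of order $r+1$. By (F1), only $o(n^2)$ edges join different colours. As $\delta(G)\ge2n/3$, the popular colour is unique.

\smallskip\noindent\textbf{Case 2: $r=2$.}
For a constant $c>0$, call an edge $xu$ with $x<u$ \emph{$c$-bad} if one of the following holds:
\begin{itemize}
\item $x$ has at least $cn$ later neighbours of a single colour other than $\phi(u)$;
\item $u$ has at least $cn$ earlier neighbours of a single colour other than $\phi(x)$.
\end{itemize}
Each $u$ has only $O(1)$ earlier neighbours $x$ of the first kind. Otherwise, by Lemma~\ref{lem:tools}(iii), some $h$ of them would have $h$ common later neighbours of a colour other than $\phi(u)$, contrary to (F3). By symmetry there are $O(n)$ $c$-bad edges. So all but $o(n)$ vertices lie in at most $t/2$ of them. We call these vertices \emph{$c$-good}.

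Suppose that $\Omega(n^2)$ edges join different colours. By symmetry there are colours $g\ne g'$, a constant $c>0$, and a linear set $Y\subseteq[1,n/2]$ of colour $g$ whose vertices each have at least $cn$ later neighbours of colour $g'$. All edges inside $Y$ are $c$-bad. As $\delta(G)\ge n/2$, it follows that $Y$ sends $\Omega(n^2)$ edges to the right half of $[n]$. All but $O(n)$ of these end in colour $g'$. So for some $c_1>0$ there are $\Omega(n^2)$ edges $yz$ with $\phi(y)\ne\phi(z)$, $y\le n/2-c_1n$ and $z\ge n/2+c_1n$.

Now let $c$ be $c_1$ divided by the number of colours. Choose such an edge $yz$ that is not $c$-bad and has $c$-good ends. Its ends have at least $2t$ common neighbours, so it lies in a triangle with no $c$-bad edge. The first vertex of this triangle has at least $c_1n$ later neighbours, so the other two vertices have the same colour. Similarly the first two vertices have the same colour. This contradicts $\phi(y)\ne\phi(z)$.

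So only $o(n^2)$ edges join different colours. If there are two popular colours, then each has $(1/2+o(1))n$ vertices and spans an almost complete graph. Take $c:=1/10$. Each of the two classes contains a $c$-good vertex with at least $cn$ neighbours of its own colour on each side. All but $t/2$ neighbours of such a vertex have its colour. So both classes have more than $n/2$ vertices, which is impossible.

\subsection{The partite case}
Let $V_1,\dots,V_r$ be as in the definition. Choose $c>0$ so that each colour has either $o(n)$ or at least $2cn$ vertices in each $V_j$. A \emph{patch} is a monochromatic subset of some $V_j$ with at least $cn$ vertices. Take new constants $\eps\ll1/K\ll c$.

Let $W_j$ be the set of vertices with at most $\eps n$ neighbours in $V_j$, and let $X$ be the set of vertices in no $W_j$. The sets $W_j$ are disjoint, and $|W_j\setminus V_j|=o(n)$. Each vertex of $W_j$ has at most $2\eps n$ non-neighbours outside $V_j$. By the degree condition, every $v\in W_j$ satisfies one of the following.
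\begin{itemize}
\item[(T1)] $v$ has at least $t/2$ neighbours in $W_j\cup X$.
\item[(T2)] $|N(v)\cap W_i|>n/r$ for some $i\ne j$.
\end{itemize}
Note also that any set of more than $n/r$ vertices induces minimum degree at least $t$.

\begin{claim}\label{cl:use}
Let $J\subseteq G[W_i]$ have $\Omega(tn)$ edges, and let $T_l\subseteq V_l$ be a patch for each $l\ne i$.
\begin{itemize}
\item[(a)] Some edge of $J$ has both ends of the same colour as all the $T_l$.
\item[(b)] Let $j\ne i$, and let $v$ be completely joined to $V(J)$ and to every $T_l$ with $l\ne i,j$. Then $v$ lies in a copy of $H$ whose other vertices are in $V(J)\cup\bigcup T_l$.
\end{itemize}
\end{claim}
\begin{proof}
Divide $[n]$ into $K$ nearly equal intervals. For (b), also delete $v$ and cut its interval at that point. Some two intervals $I,I'$, possibly equal, have $\Omega(tn)>\ex_H(n)$ edges of $J$ between them.

Shrink the $T_l$ to sets of size at least $cn/(3K)$ lying in distinct intervals other than $I,I'$. Any $h$ vertices of $W_i$ are completely joined to an $(r-1)$-frame with parts in the shrunken sets. So by (F3), the unbounded sets $W_i\cap I$ and $W_i\cap I'$ are monochromatic.

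Our intervals define a layout with special class $i$. For any barrier on this layout, $J$ contains the trace of a breaking placement, and this trace extends to a copy of $H$ following the placement. If the colours of the slots were not all equal, they would define a divisibility barrier. We would then obtain a copy with non-zero sum, so (a) holds. For (b), use the local barrier whose extra slot is $v$, in class $j$.
\end{proof}

Call a colour \emph{spread} if it has linearly many vertices in every $V_j$.

\begin{claim}
Every popular colour is spread, and at most one colour is spread.
\end{claim}
\begin{proof}
First let $Y\subseteq X$ be unbounded and monochromatic. By Lemma~\ref{lem:tools}(iii), $Y$ has subsets of any constant size with linearly many common neighbours in every $V_l$. This gives an $(r+1)$-frame with one part in $Y$ and the others in linear monochromatic subsets of $V_1,\dots,V_r$. By (F1), the colour of $Y$ is spread.

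Now let $g$ be popular. Take a patch $T\subseteq V_j$ of colour $g$ whose vertices have $o(n)$ non-neighbours outside $V_j$. By the previous paragraph we may assume that $T\subseteq W_j$. One of the following three cases holds.

Suppose that some $v\in T$ has at least $t/4$ neighbours in $X$. Choose $Y$ among them, and choose the frame above so that its parts in the $V_l$ with $l\ne j$ lie in $N(v)$. By (F2), $g$ is the colour of $Y$, so it is spread.

Suppose that every $v\in T$ has at least $t/4$ neighbours in $W_j$. Apply Claim~\ref{cl:use}(a) to the edges of $G[W_j]$ meeting $T$, with arbitrary patches in the other classes. All these patches have colour $g$.

Otherwise (T2) holds for some $v\in T$, so $|W_i|>n/r$ for some $i\ne j$. Then $W_i$ contains a patch $T'\subseteq V_i$. Apply Claim~\ref{cl:use}(a) to the edges of $G[W_i]$ meeting $T'$, with $T_j:=T$. Then $T'$ and all the other chosen patches have colour $g$.

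Finally, suppose that two colours $g\ne g'$ are spread. Choose $2r$ pairwise separated $h$-sets $S_j,S'_j\subseteq V_j$, of colours $g$ and $g'$ respectively, such that sets with different indices are completely joined. Choose $j$ so that the interval spanned by $S_j\cup S_j'$ is as short as possible. For each $l\ne j$, one of $S_l,S'_l$ lies outside this interval. Now (F3) shows that $S_j\cup S_j'$ is monochromatic, a contradiction.
\end{proof}

Let $g$ be the unique popular colour, and call a vertex \emph{wrong} if it has another colour. By (F2), a vertex with linearly many neighbours in every $V_l$ is not wrong. In particular no vertex of $X$ is wrong.

Choose $j$ so that $W_j$ contains a wrong vertex, with $|W_j|>n/r$ if possible. Let $z$ be the median of $V_{j'}$ for some $j'\ne j$. Let $v$ be a wrong vertex of $W_j$ nearest to $z$; by symmetry assume that $v\ge z$. Then $v$ has $o(n)$ neighbours in $V_j$, and hence $o(n)$ non-neighbours outside $V_j$.

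Suppose that (T1) holds. If $v$ has unboundedly many neighbours in $X$, they yield an $r$-frame of colour $g$ in $N(v)$, as in the last proof. This contradicts (F2). So $v$ has an unbounded monochromatic set $Y$ of neighbours in $W_j$, lying in one of $[1,z)$, $[z,v)$ and $(v,n]$.

There is an $r$-frame in $N(v)$, separated from $v$, with one part in $Y$ and a part of colour $g$ in each $V_l$ with $l\ne j$. We can choose its part $T\subseteq V_{j'}$ on either side of $z$. If $Y\subseteq[z,v)$, then $Y$ has colour $g$ by the choice of $v$. Otherwise choose $T$ on the side of $z$ opposite to $Y$, so that $Y$ does not lie between $T$ and $v$. In both cases some part next to $v$ has colour $g$, contrary to (F2).

So (T1) fails, which gives $|W_j|\le n/r$, and (T2) holds for some $i$. By the choice of $j$, the set $W_i$ has no wrong vertex. Apply Claim~\ref{cl:use}(b) to $G[N(v)\cap W_i]$, with patches of colour $g$. We obtain a copy of $H$ containing $v$ whose other vertices have colour $g$. So $v$ is not wrong. This final contradiction proves Lemma~\ref{lem:col}. \qed

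\section{Graphs with interval chromatic number 2}\label{sec:two}

Throughout this section $r=2$. Let $[p]$ be the longest independent initial interval of $H$. Then $[p+1,h]$ is independent, and $p\ge\beta h$.

\begin{lemma}\label{lem:star}
Every space or divisibility barrier $\cB$ satisfies $\ex(n,\cB)\le hn$.
\end{lemma}
\begin{proof}
As in Proposition~\ref{prop:sub}, we may pass to two special slots. It suffices to find a breaking placement that sends at most one vertex to one of them. Its trace is then contained in a star whose centre comes first or last, and every graph with more than $hn$ edges contains such a star.

A divisibility barrier has three slots. Some two consecutive slots have different values, and one of these two is special. Apply~\eqref{eq:move} with this special slot as the inserted class. One of the two resulting placements is breaking.

For a space barrier with $k=2$, a placement is breaking if it sends more than $\beta h$ vertices to the special class. By symmetry the first slot is special. Send $[p]$ there, send $p+1$ or $h$ to the other special slot, and send the rest to the non-special slot.

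Now let $k\ge3$, so that $\beta=\alpha^*<1/2$. By symmetry assume that $p=\beta h$. Suppose that no breaking placement leaves a special slot empty. Ignore either one of the special slots, and number the others $1,\dots,k$ in order. For $i<j$, let $f_{ij}$ send $[p]$ to slot $i$ and the rest to slot $j$. All these placements have weight at most $0$. So if $hx$ is a convex combination of some of them with positive coefficients, then those all have weight $0$.

Suppose that $s:=hx_1<p$. Give $f_{12}$ the coefficient $s/(h-p)$. Share $s/p-s/(h-p)$ equally among the $f_{1j}$ with $j\ge3$, and share $1-s/p$ equally among the $f_{2j}$ with $j\ge3$. This combination equals $hx$. The $f_{1j}$ give $w_2=\dots=w_k$, and then $f_{23}$ and $f_{12}$ give $w=0$. This is impossible.

So $hx_1=p$, and $hx$ is a positive combination of the $f_{1j}$. Hence $w_2=\dots=w_k$, and $f_{23}$ gives $w_2\le0$. As $w$ is not constant, $w_1>0>w_2$. So slot $1$ is special. This holds whichever special slot we ignored, so the two special slots come first. Send $[p]$ to the first slot, $p+1$ to the second, and the rest to the third. This placement has weight $w_1-w_2>0$.
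\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\beta\ne1/2$, there are only space barriers. So (i) follows from Lemma~\ref{lem:star} and Theorem~\ref{thm:main}. Now let $\beta=1/2$.

Let $J$ attain $\tau(n,F^+)$. Place an independent set of $n-1-|J|$ vertices before $J$ and one vertex $v$ after $J$, and join all these vertices to $J$. This graph has minimum degree at least $\tau(n,F^+)$. In a copy of $H$ containing $v$, the vertex $v$ would play the role of $h$, which would force $F^+\subseteq J$. Together with the symmetric example and Section~\ref{sec:ext}, this gives the lower bound.

For the upper bound, redefine admissibility to mean that
\[\delta(G)\ge\max\{n/2,\tau(n,F^-),\tau(n,F^+)\}+t,\qquad t\to\infty,\quad t=o(n).\]
Since $\tau$ is non-decreasing in $n$, this is preserved by bounded deletions. By Lemma~\ref{lem:star}, all our uses of space and divisibility barriers remain valid. Local barriers were used only through Claim~\ref{cl:use}(b), in the last paragraph of Section~\ref{sec:col}. We replace that step as follows.

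There, $v\in W_j$ fails (T1), so $N:=N(v)\cap W_i$ has at least $\delta(G)-t/2$ vertices, all of colour $g$. Let $m$ be the median of $V_j$; by symmetry assume that $v\ge m$. Any $h$ vertices of $N$ have linearly many common neighbours of colour $g$ in $V_j$ on each side of $m$.

If $N$ has $h$ vertices before $m$, use them for the first colour class of $H$. For the second class use $v$ and common neighbours after $m$. If $N$ has $h$ vertices after $v$, use them for the second class. For the first class use $v$ and common neighbours before $m$.

Otherwise $J:=G[N\cap[m,v)]$ satisfies
\[|J|\ge\delta(G)-t/2-2h>\tau(n,F^+)\quad\text{and}\quad n-|J|+\delta(J)\ge\delta(G)>\tau(n,F^+).\]
So $J$ contains $F^+$. If $h$ is not isolated, the vertices of $H$ before $F^+$ form an independent set with no neighbour of $h$. Embed them among the common neighbours before $m$, and map $h$ to $v$. If $h$ is isolated, embed the first colour class before $m$, embed the rest of $H-h$ in $J$, and map $h$ to $v$. In all cases $v$ lies in a copy of $H$ whose other vertices have colour $g$, as required.

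It remains to compare $\tau$ with $\ex_<$. If $\tau(n,F)=n/2+s$ with $s>0$, then the extremal graph $J$ has $|J|\ge n/2$ and $\delta(J)\ge2s$. So $s\le2\ex_<(n,F)/n$. Conversely, if $d:=\ex_<(n,F)/n$ is large, then Lemma~\ref{lem:mindeg} with $N=\lceil n/2\rceil+\lfloor cd/3\rfloor$ gives $\tau(n,F)\ge n/2+\lfloor cd/3\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Add at least one isolated vertex before $F$ and some isolated vertices after $F$. Then add a last vertex, joined only to the first vertex of $F$. Choose the numbers of isolated vertices so that the resulting graph $H$ has an interval $2$-colouring with equal classes. Then $\beta_0\ge1/2$. Also $H$ is locally obstructed, with $i=3$ and $j=1$, so $\beta=1/2$. The graph $F^-$ is a single vertex, and $F^+$ is $F$ followed by isolated vertices. So $\ex_<(n,F^+)=\ex_<(n,F)+O(n)$, and Theorem~\ref{thm:two}(ii) applies.
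\end{proof}

\section{Concluding remarks}\label{sec:end}

When $r=2$, an unbounded error requires $\beta=1/r$. This is no longer true when $r=3$. Let $H=K_{3,2,3}$, with interval parts in this order. Every interval colouring $S_1<S_2<\cdots$ satisfies $|S_1|/3+|S_2|\le3$, so $\beta_0\le9/32$. Equality follows by mixing the colourings $(3,2,y,3-y)$, with total weight $3/4$, and $(0,3,2,3)$, with weight $1/4$, and by reflecting. So $\beta=9/32$.

Now make the first slot special, and use the weights obtained by subtracting $3/8$ from each entry of $(1/3,1,0,0)$. Every breaking placement sends at least five vertices to the first slot, so its trace contains a $4$-cycle. Therefore
\[\delta_<(K_{3,2,3},n)\ge 23n/32+\Omega(\sqrt n).\]

By Corollary~\ref{cor:all}, removing Tur\'an numbers from our theorems would require solving the ordered Tur\'an problem, for which see~\cite{PT}. There is, however, one respect in which our results could be sharpened. For $r\ge3$ we determine the second-order term only up to a constant factor.

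\begin{question}
For $\chi_<(H)\ge3$, can $\delta_<(H,n)$ be expressed up to an additive constant by minimum degree Tur\'an problems, as in Theorem~\ref{thm:two}\textup{(ii)}?
\end{question}

\begin{thebibliography}{99}
\bibitem{BLT} J. Balogh, L. Li and A. Treglown, Tilings in vertex ordered graphs, \emph{J. Combin. Theory Ser. B} 155 (2022), 171--201.
\bibitem{Erd} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{FT} A. Freschi and A. Treglown, Dirac-type results for tilings and coverings in ordered graphs, \emph{Forum Math. Sigma} 10 (2022), e104.
\bibitem{GHZ} W. Gao, J. Han and Y. Zhao, Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles, arXiv:1612.07247.
\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H os, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
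\bibitem{Han} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, \emph{Trans. Amer. Math. Soc.} 369 (2017), 5197--5218.
\bibitem{HHP} J. Hladk\'y, P. Hu and D. Piguet, Koml\'os's tiling theorem via graphon covers, arXiv:1607.08415.
\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1098.
\bibitem{Kom} J. Koml\'os, Tiling Tur\'an theorems, \emph{Combinatorica} 20 (2000), 203--218.
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Blow-up lemma, \emph{Combinatorica} 17 (1997), 109--123.
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~2, 1996, 295--352.
\bibitem{KST} T. K\H ov\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
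\bibitem{KO} D. K\"uhn and D. Osthus, The minimum degree threshold for perfect graph packings, \emph{Combinatorica} 29 (2009), 65--107.
\bibitem{Lang} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.
\bibitem{LS} R. Lang and N. Sanhueza-Matamala, A hypergraph bandwidth theorem, arXiv:2412.14891.
\bibitem{PT} J. Pach and G. Tardos, Forbidden paths and cycles in ordered graphs and matrices, \emph{Israel J. Math.} 155 (2006), 359--380.
\bibitem{Sim} M. Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} 7 (1974), 349--376.
\end{thebibliography}

\end{document}
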